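\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sn}{\mathbf{S}^n}
\newcommand{\Rn}{\mathbf{R}^{n+1}}
\newcommand{\Hn}{\mathcal{H}^n}

\title{H\"older continuity for optimal multivalued mappings\\ from monotonicity alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
McCann and Sosio proved that the bivalent optimal map between measures on Euclidean spheres is locally H\"older continuous away from a degenerate set. We give a short, elementary proof, which averages two monotonicity inequalities and compares two areas. The same argument yields H\"older continuity across the degenerate set.
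\end{abstract}

\section{Introduction}

Given probability measures $\mu$ and $\nu$, let $\Gamma(\mu,\nu)$ be the set of measures on the product space whose marginals are $\mu$ and $\nu$. \emph{Kantorovich's problem} asks for a plan $\gamma\in\Gamma(\mu,\nu)$ which minimizes the integral of a given cost function; see \cite{villani}. When the minimizer lies on the graph of a map, one wants to know how regular that map is.

For the squared distance on Euclidean domains, Caffarelli \cite{caff} obtained H\"older continuity when the target is convex and the densities are bounded away from zero and infinity. Ma, Trudinger, and Wang \cite{mtw} found a curvature condition under which other costs also have a regularity theory. Under this condition Loeper \cite{loeper} proved H\"older continuity with exponent $1/(4n-1)$ in dimension $n$. His argument was simplified by Kim and McCann \cite{KM}, and Liu \cite{liu} raised the exponent to $1/(2n-1)$.

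Here $\mu$ and $\nu$ live on the unit sphere $\Sn\subset\Rn$, and the cost is measured in the ambient space:
\begin{equation}\label{MK}
\inf_{\gamma\in\Gamma(\mu,\nu)}\int_{\Sn\times\Sn}|x-y|^2\,d\gamma(x,y).
\end{equation}
Gangbo and McCann \cite{GM} discovered that the mass at $x$ may then be divided between two destinations, $t^+(x)$ and $t^-(x)$. They conjectured that $t^+$ is H\"older continuous away from the set $S_0$ where $x\cdot t^+(x)=0$. McCann and Sosio \cite{MS} proved local H\"older continuity, with Loeper's exponent, on each of the two sets into which Gangbo and McCann divide $\Sn\setminus S_0$. Later, Kitagawa and Warren \cite{KW} on spheres, and Jeong and Kitagawa \cite{JK} on boundaries of $C^1$ convex bodies, gave conditions under which the mass does not split and the map is regular.

The proof in \cite{MS} has two parts. The first applies Loeper's theorem, in the form given in \cite{KM}, to the portion of the plan carried by $t^+$. This requires a lower bound on the density of the mass delivered by $t^+$, which is unavailable at targets that $t^-$ also supplies. The second part reaches those targets by passing estimates from $t^+$ to $t^-$, then to the inverse maps, and back to $t^+$ through a dichotomy on angles.

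We avoid both parts by never separating the two branches. We construct a thin set in the target sphere, \emph{all} of whose suppliers, on either branch, lie in one small cap. The density bounds on $\mu$ and $\nu$ themselves can then be used. The localization follows from the monotonicity of the plan in three lines, with no need for a curvature condition, a maximum principle, or prior knowledge of continuity.

The scheme of comparing a tube around a $c$-segment with a small ball which supplies it is Loeper's \cite{loeper}; see \cite{GuM} for an exposition and \cite[Section 5]{HW} for a recent version for twisted costs. The $c$-segments of (\ref{MK}) are the chords lifted to the sphere along a fixed direction, as computed in \cite[Lemma 5.3]{MS}. Monotonicity was used on the sphere in \cite{KW}, to bound the displacement. What we add is the observation that, for this cost, Loeper's localization is an elementary computation which is valid on the whole sphere and for both branches at once.

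Section \ref{prel} states the results and the strategy, and Section \ref{not} fixes notation. Section \ref{srq} discusses some consequences. The complete proof of the McCann--Sosio theorem is in Sections \ref{first} and \ref{second}. Section \ref{third}, which that proof does not need, improves the exponent.

\section{Preliminaries, strategy, and results}\label{prel}

We specialize the terminology of \cite{GM} to the sphere, and write $\Hn$ for $n$-dimensional Hausdorff measure.

\begin{definition}
A pair $(\mu,\nu)$ of Borel probability measures on $\Sn$ is {\em suitable} if, for some $\epsilon>0$,
\begin{equation}\label{suit}
\mu\le\epsilon^{-1}\Hn\lfloor_{\Sn}\qquad\textrm{and}\qquad\nu\ge\epsilon\,\Hn\lfloor_{\Sn}.
\end{equation}
It is {\em symmetrically suitable} if $(\nu,\mu)$ is suitable as well.
\end{definition}

The maps and sets in the main theorem are defined by the following result of \cite{GM}, which is recalled in \cite[Theorem 2.2 and Proposition 2.3]{MS}.

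\begin{theorem}[Gangbo--McCann]\label{structure}
Let $(\mu,\nu)$ be suitable. The minimizer $\gamma$ of \emph{(\ref{MK})} is unique, and there is a convex function $\psi$ on $\Rn$ such that $\gamma$ is supported in
\[
G:=\{(x,y)\in\Sn\times\Sn\mid y\in\partial\psi(x)\}.
\]
There is a partition $\Sn=S_0\cup S_1\cup S_2$ such that $G$ is the union of the graphs of two maps $t^+:\Sn\to\Sn$ and $t^-:S_2\to\Sn$, with
\[
x\cdot t^+(x)=0\textrm{ on }S_0,\qquad x\cdot t^+(x)>0\textrm{ on }S_1\cup S_2,\qquad x\cdot t^-(x)<0\textrm{ on }S_2.
\]
\end{theorem}

One calls $S_0$ the degenerate set and $S_2$ the bivalent set. Our goal is the following statement, \cite[Theorem 2.4]{MS}.

\begin{theorem}[McCann--Sosio]\label{result}
Let $n>1$ and let $(\mu,\nu)$ be symmetrically suitable. Then $t^+\in C^{\frac{1}{4n-1}}_{loc}(S_1)$ and $t^+\in C^{\frac{1}{4n-1}}_{loc}(S_2)$.
\end{theorem}

It is contained in the next theorem, which needs only the one-sided bounds (\ref{suit}).

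\begin{theorem}[A two-point estimate]\label{twopoint}
Let $n\ge1$ and let $(\mu,\nu)$ be suitable. There is a constant $C=C(n,\epsilon)$ such that, for all $(x_0,y_0),(x_1,y_1)\in G$,
\begin{equation}\label{main}
(x_0\cdot y_0+x_1\cdot y_1)^2\,|y_1-y_0|^{4n-1}\le C\,|x_1-x_0|.
\end{equation}
Consequently $t^+\in C^{\frac{1}{4n-1}}_{loc}(S_1\cup S_2)$ and $t^-\in C^{\frac{1}{4n-1}}_{loc}(S_2)$.
\end{theorem}

The proof of (\ref{main}) uses only two properties of $G$. It carries a plan with marginals $\mu$ and $\nu$, and, like any subset of a subdifferential, it is \emph{monotone}:
\begin{equation}\label{mono}
(x-x')\cdot(y-y')\ge0\qquad\textrm{for all }(x,y),(x',y')\in G.
\end{equation}

The strategy is as follows. The middle of the chord $[y_0,y_1]$ lies inside the unit ball, at a depth of order $|y_1-y_0|^2$. We thicken it slightly and push it in the direction $x_0$ until it meets the sphere. By (\ref{mono}), the push forces every supplier of the resulting set to be near $x_0$. Comparing masses then bounds the component of $y_1-y_0$ orthogonal to $x_0$ (Section \ref{first}). Away from $S_0$, this component controls the whole vector (Section \ref{second}).

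\section{Notation}\label{not}

From now on $(\mu,\nu)$ is suitable, and $C$ denotes positive constants which depend only on $n$ and $\epsilon$. Given $(x_0,y_0),(x_1,y_1)\in G$, let $\pi$ be the orthogonal projection of $\Rn$ onto the hyperplane $x_0^\perp$, and put
\[
r:=|x_1-x_0|,\quad v:=y_1-y_0,\quad d:=|v|,\quad \ell:=|\pi v|,\quad m:=x_0\cdot y_0+x_1\cdot y_1.
\]
Thus $r\le2$ and $\ell\le d\le2$, and (\ref{main}) reads $m^2d^{4n-1}\le Cr$. The curvature of the source and of the target enters through the identities
\begin{align}
(x_0-x)\cdot x_0&=\tfrac12|x-x_0|^2 &&(x\in\Sn),\label{source}\\
1-|(1-\theta)y_0+\theta y_1|^2&=\theta(1-\theta)d^2 &&(0\le\theta\le1).\label{target}
\end{align}

\section{Some related questions}\label{srq}

The statements of this section follow from Theorem \ref{twopoint} and Proposition \ref{key} below, and are not used to prove them. In both proofs we take $y_i=t^+(x_i)$.

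\subsection{The potential $\psi$ along the sphere}

By \cite[Corollary 4.4]{GM}, the restriction of $\psi$ to $\Sn$ is differentiable. Its gradient is $u(x)=t^+(x)-(x\cdot t^+(x))x$, since $t^+(x)\in\partial\psi(x)$. In \cite{MS} this gradient is shown to be H\"older continuous locally on $S_1$ and $S_2$. The estimate is in fact global.

\begin{corollary}\label{potential}
The restriction of $\psi$ to $\Sn$ belongs to $C^{1,\frac{1}{4n-1}}(\Sn)$.
\end{corollary}
\begin{proof}
We have $u(x_1)-u(x_0)=\pi v+(x_0\cdot y_1)x_0-(x_1\cdot y_1)x_1$, which has length at most $\ell+2r$. By Proposition \ref{key}, $\ell^{4n-1}\le\ell^2d^{4n-3}\le Cr$.
\end{proof}

\subsection{H\"older continuity across $S_0$}

Regularity of $t^+$ on $S_0$, beyond continuity, is left open in \cite[Section 4.2]{MS}. It holds with a slightly smaller exponent.

\begin{corollary}\label{global}
The map $t^+$ belongs to $C^{\frac{1}{4n+1}}(\Sn)$.
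\end{corollary}
\begin{proof}
Both $x_i\cdot y_i$ are nonnegative, so $|x_0\cdot v|\le|x_1\cdot y_1-x_0\cdot y_0|+r\le m+r$. Hence $d\le\ell+m+r$. Proposition \ref{key} and (\ref{main}) now give $d^{4n+1}\le3(\ell^2+m^2+r^2)d^{4n-1}\le Cr$.
\end{proof}

\subsection{The exponent}

The simplest form of the argument gives exactly the exponent of Theorem \ref{result}. In Section \ref{third} we show that, for $n>1$, one may replace $4n$ by $2n$ in Theorem \ref{twopoint} and in both corollaries. Away from $S_0$ this is the exponent found by Liu \cite{liu} for twisted costs. We do not claim that these exponents are optimal for (\ref{MK}).

\section{Nearby points have images with nearby projections}\label{first}

\begin{proposition}\label{key}
Any two pairs $(x_0,y_0),(x_1,y_1)\in G$ satisfy $\ell^2d^{4n-3}\le Cr$.
\end{proposition}

For $r=0$ this says that the images of a point lie on a line normal to the sphere there. The proposition is thus a quantitative form of the collinearity proved in \cite{GM}.

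Suppose that $d>0$ and that $R$ is a number with
\begin{equation}\label{range}
\sqrt{r/d}<R\le\tfrac1{18}.
\end{equation}
Let $A$ be the compact set of all $y\in\Sn$ which can be written as
\begin{equation}\label{defA}
y=z+w+hx_0,\qquad z=(1-\theta)y_0+\theta y_1,
\end{equation}
with $\frac13\le\theta\le\frac23$, $|w|\le Rd^2$, and $h\ge0$. For such $z$ and $w$, identity (\ref{target}) gives $1-|z|\ge\frac12(1-|z|^2)\ge d^2/9$, and so $|z+w|\le1-d^2/18$. Therefore each such pair $z,w$ does produce a point of $A$, namely the point where the ray from $z+w$ in the direction $x_0$ leaves the unit ball, and
\begin{equation}\label{height}
d^2/18\le h\le2.
\end{equation}

\begin{lemma}[Every supplier of $A$ is near $x_0$]\label{near}
If $(x,y)\in G$ and $y\in A$, then $|x-x_0|\le40R$.
\end{lemma}
\begin{proof}
Write $y$ as in (\ref{defA}) and put $s:=|x-x_0|$. By (\ref{source}) and (\ref{height}),
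\begin{align}
(x-x_0)\cdot(y-z)&=(x-x_0)\cdot w-\tfrac h2s^2\le d^2\left(Rs-\tfrac1{36}s^2\right),\label{gain}\\
(x_0-x_1)\cdot(y-y_1)&=(x_0-x_1)\cdot(z-y_1+w)+\tfrac h2r^2\le r(d+|w|+r)\le2R^2d^2.\label{loss}
\end{align}
The last inequality holds because $|w|\le d/9$ and $r\le R^2d\le d/9$. Now average the inequalities (\ref{mono}) which compare $(x,y)$ with $(x_0,y_0)$ and with $(x_1,y_1)$:
\begin{align*}
0&\le(1-\theta)\,(x-x_0)\cdot(y-y_0)+\theta\,(x-x_1)\cdot(y-y_1)\\
&=(x-x_0)\cdot(y-z)+\theta\,(x_0-x_1)\cdot(y-y_1)\\
&\le d^2\left(Rs-\tfrac1{36}s^2+2R^2\right).
\end{align*}
Thus $s^2\le36Rs+72R^2$, which implies $s\le40R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume $\ell>0$, so that $d>0$. It suffices to prove
\begin{equation}\label{claim}
\ell\,d^{2n-2}\le CR\qquad\textrm{for every }R>\sqrt{r/d},
\end{equation}
since we can then let $R$ decrease to $\sqrt{r/d}$ and square. For $R>1/18$ the inequality is trivial, because $\ell\le d\le2$. So assume (\ref{range}), and let $E$ be the cap $\{x\in\Sn\mid|x-x_0|\le40R\}$. Since $\gamma$ is supported in $G$, Lemma \ref{near} gives
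\begin{equation}\label{mass}
\epsilon\Hn(A)\le\nu(A)=\gamma(\Sn\times A)\le\gamma(E\times\Sn)=\mu(E)\le\epsilon^{-1}\Hn(E).
\end{equation}
The cap has area $\Hn(E)\le CR^n$. The projection $\pi(A)$ consists of all the points $\pi z+\pi w$. It therefore contains a solid cylinder in $x_0^\perp$ of length $\ell/3$ and radius $Rd^2$. As $\pi$ does not increase area,
\begin{equation}\label{area}
\Hn(A)\ge\Hn(\pi(A))\ge C^{-1}\ell\,(Rd^2)^{n-1}.
\end{equation}
Hence $\ell\,(Rd^2)^{n-1}\le CR^n$, which is (\ref{claim}).
\end{proof}

\section{$t^+$ is locally H\"older continuous on $S_1\cup S_2$}\label{second}

It remains to compare $d$ with $\ell$.

\begin{proof}[Proof of Theorems \ref{twopoint} and \ref{result}]
The vector $p:=y_0+y_1$ has length at most $2$ and is orthogonal to $v=\pi v+(x_0\cdot v)x_0$. Thus $|x_0\cdot v|\,|x_0\cdot p|=|\pi v\cdot p|\le2\ell$, and
\[
d\,|x_0\cdot p|\le(\ell+|x_0\cdot v|)\,|x_0\cdot p|\le4\ell.
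\]
Since $|m-x_0\cdot p|=|(x_1-x_0)\cdot y_1|\le r$, it follows that
\begin{equation}\label{slope}
|m|\,d\le4\ell+2r.
\end{equation}
By Proposition \ref{key} and the bounds $r,d\le2$,
\[
m^2d^{4n-1}\le(32\ell^2+8r^2)\,d^{4n-3}\le Cr.
\]
This proves (\ref{main}).

Now put $a(x):=x\cdot t^+(x)$. Since $a\ge0$, inequality (\ref{main}) gives
\begin{equation}\label{holder}
a(x_0)^2\,|t^+(x_1)-t^+(x_0)|^{4n-1}\le C\,|x_1-x_0|\qquad\textrm{for all }x_0,x_1\in\Sn.
\end{equation}
Let $\bar x\in S_1\cup S_2$, so that $a(\bar x)>0$. By (\ref{holder}) with $x_0=\bar x$, the map $t^+$ is continuous at $\bar x$, and hence so is $a$. Therefore $a\ge a(\bar x)/2$ on a neighbourhood of $\bar x$ in $\Sn$. On this neighbourhood, (\ref{holder}) says that $t^+$ is H\"older continuous with exponent $1/(4n-1)$ and constant at most $(4C/a(\bar x)^2)^{1/(4n-1)}$. This proves the assertion about $t^+$, and with it Theorem \ref{result}. The same reasoning applies to $t^-$ on $S_2$, with $a(x):=-x\cdot t^-(x)$.
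\end{proof}

\section{The exponent can be raised to $1/(2n-1)$}\label{third}

If the two monotonicity inequalities are also used separately, they confine the suppliers of $A$ to a thin slice of the cap.

\begin{proposition}\label{better}
If $n>1$, any two pairs in $G$ satisfy $\ell^2d^{2n-3}\le Cr$. Consequently Theorem \ref{twopoint} and Corollaries \ref{potential} and \ref{global} hold with $2n$ in place of $4n$.
\end{proposition}
\begin{proof}
We may assume $\ell>0$, and it suffices to show that $\ell^2d^{2n-4}\le CR^2$ for every $R>\sqrt{r/d}$. This is trivial if $R>\ell/(160d)$, so assume $R\le\ell/(160d)$. Then (\ref{range}) holds.

Let $(x,y)\in G$ with $y\in A$. By (\ref{gain}) and Lemma \ref{near}, $(x-x_0)\cdot(y-z)\le40R^2d^2$. Since $y-y_0=(y-z)+\theta v$ and $y-y_1=(y-z)-(1-\theta)v$, monotonicity and (\ref{loss}) give
\begin{align*}
0&\le(x-x_0)\cdot(y-y_0)\le40R^2d^2+\theta\,(x-x_0)\cdot v,\\
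0&\le(x-x_1)\cdot(y-y_1)\le42R^2d^2-(1-\theta)\,(x-x_0)\cdot v.
\end{align*}
So in (\ref{mass}) we may replace $E$ by $E':=\{x\in E\mid|(x-x_0)\cdot v|\le126R^2d^2\}$.

Points of $E$ have the form $x=X+\sqrt{1-|X|^2}\,x_0$, with $X\in x_0^\perp$ and $|X|\le40R\le\ell/(4d)\le1/4$. On the ball $|X|\le40R$ the area element is at most $2\,dX$, and the derivative of $X\mapsto x\cdot v$ in the direction $\pi v/\ell$ is at least $\ell-2d|X|\ge\ell/2$. Each line in this direction therefore meets $\pi(E')$ in a set of length at most $CR^2d^2/\ell$. By Fubini's theorem, $\Hn(E')\le CR^{n+1}d^2/\ell$. Together with (\ref{mass}) and (\ref{area}), this yields $\ell^2d^{2n-4}\le CR^2$.

Finally, (\ref{slope}) now gives $m^2d^{2n-1}\le Cr$, and the remaining deductions in Sections \ref{second} and \ref{srq} go through with $2n$ in place of $4n$.
\end{proof}

\end{document}
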